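\documentclass{article}

\usepackage{a4wide, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\p}{\mathfrak p}
\newcommand{\s}{\mathfrak s}
\newcommand{\pre}{\preccurlyeq}
\newcommand{\rwedge}{\wedge^{\Lsh}}
\newcommand{\riota}{\iota^{\Lsh}}
\newcommand{\SSS}{\textup{SSS}}
\newcommand{\SC}{\textup{SC}}

\title{A short proof that cyclic sliding solves \\ the conjugacy problem in Garside groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Gebhardt and Gonz\'alez-Meneses on the correctness and the
complexity of the cyclic sliding algorithm for the conjugacy problem in Garside groups. Viewed as a
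map on conjugating elements, cyclic sliding is the meet of three lattice automorphisms, and so it
has an adjoint. This yields a closed formula for the minimal conjugators which the algorithm has to
find.

The algorithm and the bound are the original ones, for every Garside group of finite type. Only
standard facts about the lattice order and normal forms are assumed; no earlier result on conjugacy
is used.
\end{abstract}

\section{Introduction}

Given elements $x$ and $y$ of a group $G$, the {\bf conjugacy decision problem} asks whether some
$c\in G$ satisfies $x^c=y$, where $x^c=c^{-1}xc$, and the {\bf conjugacy search problem} asks for
such an element. Gebhardt and Gonz\'alez-Meneses~\cite{GG2} solved both problems in Garside groups
of finite type by means of {\em cyclic sliding}, an operation they had introduced in~\cite{GG1}.
Their algorithm refines those of \cite{EM,FG,Gebhardt}. It explores a finite graph whose vertices
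are the conjugates of $x$ that are periodic under cyclic sliding. We reprove their main result,
Theorem~\ref{T:main} below, which says that the algorithm is correct and bounds its cost.

The difficulty is to find the arrows leaving a vertex $v$. For each atom $a$, one needs the least
element $c_a$ above $a$ which conjugates $v$ to a vertex. The treatment in~\cite{GG2} starts from
fourteen statements, mostly imported from~\cite{GG1}. Among them are the convexity theorems for super
summit sets and for sliding circuits, a right-handed copy of the theory together with its relation
to the left-handed one, and the fact that sliding reaches the super summit set, which is deduced
in~\cite{GG1} from a theorem on cycling~\cite{BKL}. Twelve further statements then lead to~$c_a$, and
two more bound the number of iterations.

We fix $v$, with infimum $p$ and supremum $q$, and consider instead two maps defined on all of $G$:
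\begin{equation}\label{E:FB}
 F(g)= v g\Delta^{-p}\,\wedge\, v^{-1}g\Delta^{q}\,\wedge\, g\Delta ,
 \qquad
 B(g)= v^{-1} g\Delta^{p}\,\vee\, v g\Delta^{-q}\,\vee\, g\Delta^{-1}.
\end{equation}
The exponents do not vary with $g$, so each term of $F$ is a lattice automorphism, and the matching
term of $B$ is its inverse. Hence $B(g)\pre h$ if and only if $g\pre F(h)$. The three operations used
to find $c_a$ all come from this pair. Transport is a translate of $F$, pullback is a truncated
translate of~$B$, and the loop which takes $a$ to a super summit conjugator $\rho_a$ is
$g\mapsto g\vee B(g)$. If $\phi$ and $\pi$ denote transport and pullback once around the circuit of
$v$, a three-line argument then gives
$$
  c_a=\phi^n\pi^n(\rho_a)\qquad\mbox{for all large $n$.}
$$
This proves at the same time that $c_a$ exists and that it can be computed, and it also bounds the
number of pullbacks. No convexity theorem is needed beforehand, and neither are right transport,
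cycling or decycling.

The closest earlier work is that of Zheng~\cite[Lemmas~4.1 and~4.2]{Zheng}. For the generalised
cyclings $x\mapsto x^{x\wedge\Delta^q}$, he wrote transport as a meet and pullback as a join, and
proved the corresponding equivalence. We carry that idea over to cyclic sliding, and combine it with
the standard fact that a pair of adjoint maps composes to a closure
operator~\cite[Chapter~7]{DaveyPriestley}. Transport, pullback and the plan of iterating one after
the other are due to Gebhardt~\cite{Gebhardt}. So are the argument for Lemma~\ref{L:periodic} and the
observation that the elements of a transport cycle are incomparable. The elements $\rho_a$ come
from~\cite{FG}. The routine parts (the graph search, the selection of arrows among the $c_a$, and
the arithmetic of simple elements) are handled as in~\cite{GG2}, and are included to make the proof
complete.

The rest of the introduction fixes notation and states the algorithm and the theorem. The maps $F$
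and $B$ are studied in \S\ref{S:sliding}. Correctness is proved in \S\ref{S:correctness}, and the
operations are counted in \S\ref{S:complexity}.

\subsection{Basic facts about Garside groups}\label{SS:Garside}

The facts in this subsection are standard; see \cite{DP,EM} or \cite[Chapters~I and~III]{DDGKM}.
Let $G\neq 1$ be a {\bf Garside group of finite type}, with monoid of positive elements $P$ and
Garside element $\Delta$. The {\bf prefix} relation, $a\pre b\Leftrightarrow a^{-1}b\in P$, is a
lattice order on $G$, with meet $\wedge$ and join $\vee$. Words such as `above' and `least' refer to
this order. Left multiplication by any element and right multiplication by any power of $\Delta$ are
lattice automorphisms.

Every interval $[a,b]$ is finite. The elements of $[1,\Delta]$ are called {\bf simple}. They generate
$G$ and include the {\bf atoms} $a_1,\dots,a_\lambda$, which are the minimal elements of
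$P\setminus\{1\}$. For $g\in P$, the greatest length of a strictly increasing chain from $1$ to $g$
is written $\|g\|$. Some positive power of $\Delta$ is central. We put $\tau(g)=g^\Delta$. The map
$\partial(s)=s^{-1}\Delta$ permutes the simple elements, and $\partial^2=\tau$.

For $y\in G$, there are a greatest integer $\inf(y)$ and a least integer $\sup(y)$ with
$\Delta^{\inf(y)}\pre y\pre\Delta^{\sup(y)}$. One has $\inf(y^{-1})=-\sup(y)$, and we write
$\ell(y)=\sup(y)-\inf(y)$. The {\bf super summit set} $\SSS(x)$ consists of those conjugates of $x$
which have both the greatest infimum and the least supremum in the conjugacy class.

The following is needed only in \S\ref{S:complexity}. Each $y$ has a unique {\bf left normal form}
$\Delta^m y_1\cdots y_r$, with simple factors $y_i\ne1,\Delta$ such that
$\partial(y_i)\wedge y_{i+1}=1$. Here $m=\inf(y)$ and $r=\ell(y)$. If $y_1\cdots y_r$ is multiplied on
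either side by a simple element, the normal form is restored by a single pass, starting from that
side, of $r$ replacements $(a,b)\mapsto(ad,d^{-1}b)$ of adjacent factors, where
$d=\partial(a)\wedge b$. The element $\iota(y)=y\Delta^{-m}\wedge\Delta$ is trivial if $r=0$;
otherwise $\iota(y)=\tau^{-m}(y_1)$ and $\iota(y^{-1})=\partial(y_r)$. Reversing the multiplication
gives mirror images of these notions: the suffix order, its meet
$a\rwedge b=(a^{-1}\vee b^{-1})^{-1}$, the right normal form, and
$\riota(y)=\Delta^{-m}y\rwedge\Delta$.

\subsection{Cyclic sliding}

\begin{definition}[\cite{GG1}]
The {\bf cyclic sliding} of $y\in G$ is $\s(y)=y^{\p(y)}$, where
$$
 \p(y)=y\Delta^{-\inf(y)}\wedge y^{-1}\Delta^{\sup(y)}\wedge\Delta=\iota(y)\wedge\iota(y^{-1})
$$
is its {\bf preferred prefix}. A periodic orbit of $\s$ is a {\bf sliding circuit}, and $\SC(x)$ is
the union of the sliding circuits in the conjugacy class of $x$.
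\end{definition}

For $v\in\SC(x)$, put
$$
 P_v=\{t\in P \mid v^t\in\SSS(x)\},\qquad Q_v=\{t\in P\mid v^t\in\SC(x)\}.
$$
A minimal element $c$ of $Q_v\setminus\{1\}$ is called an {\bf arrow} from $v$ to $v^c$. This makes
$\SC(x)$ a directed graph.

\begin{definition}[\cite{GG1,GG2}]
Let $v\in\SC(x)$ and $w=\s(v)$. The {\bf transport} of $t\in P_v$ is
$t^{(1)}=\p(v)^{-1}\,t\,\p(v^t)$. The {\bf pullback} $s_{(1)}$ of $s\in P_w$ is the least
$t\in P_v$ such that $s\pre t^{(1)}$.
\end{definition}

Proposition~\ref{P:transport} will show that these are well defined maps $P_v\to P_w$ and
$P_w\to P_v$. They can therefore be iterated along the circuit of $v$, forwards and backwards
respectively, giving $t^{(i)}$ and~$s_{(i)}$. If the circuit has length $N$, we define
$\phi,\pi\colon P_v\to P_v$ by $\phi(t)=t^{(N)}$ and $\pi(s)=s_{(N)}$.

\subsection{The algorithm}

These are the three procedures of \cite[\S1.3]{GG2}, in the above notation.

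\bigskip\noindent
\fbox{{\sc Algorithm 1:} {\bf Reaching a sliding circuit from $x$}}

\medskip\noindent
Slide $x$ until some element $\widetilde x$ is met for the second time, and let $c$ be the product of
the preferred prefixes used. Slide $\widetilde x$ once around its circuit, and let $d$ be the
corresponding product. Return $\widetilde x$ and $cd^{-1}$.

\bigskip\noindent
\fbox{{\sc Algorithm 2:} {\bf Listing the arrows from $v\in\SC(x)$}}

\begin{enumerate}
\item Compute the circuit of $v$.
\item Begin with an empty list and with no atom marked.
\item For $i=1,\dots,\lambda$:
  \begin{enumerate}
  \item Put $s=a_i$.
  \item As long as $\ell(v^s)>\ell(v)$, replace $s$ by
        $s\,\big(1\vee (v^s)^{-1}\Delta^{\inf(v)}\vee v^s\Delta^{-\sup(v)}\big)$.
  \item If $a_i\pre\p(v)$, replace $s$ by the first repeated term of $s,\pi(s),\pi^2(s),\dots$
  \item Follow $s,\phi(s),\phi^2(s),\dots$ until a term is repeated, and let $Z$ be the cycle found.
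  \item If some $c\in Z$ has $a_i$ as a prefix, and neither a marked atom nor an atom $a_j$ with
        $j>i$ is a prefix of $c$, then add $c$ to the list and mark $a_i$.
  \end{enumerate}
\item Return the list.
\end{enumerate}

\noindent
\fbox{{\sc Algorithm 3:} {\bf Testing $x$ and $y$ for conjugacy}}

\medskip\noindent
Obtain $\widetilde x=x^{c_1}$ and $\widetilde y=y^{c_2}$ from Algorithm~1. Search the graph $\SC(x)$
from $\widetilde x$, running Algorithm~2 once at each vertex found and recording the arrow by which
each new vertex is reached. As soon as an arrow ends at $\widetilde y$, return $c_1\,c\,c_2^{-1}$,
where $c$ is the product of the arrows on the path so obtained from $\widetilde x$ to
$\widetilde y$. If this never happens, report that $x$ and $y$ are not conjugate.

\bigskip
The model of computation is that of \cite[\S4]{GG2}. The atoms are known. At a cost of $O(C)$ one can
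hash a simple element, or test whether a given atom is a prefix (or a suffix) of it and, if so,
cancel that atom. Elements are stored as lists of simple elements and their inverses. A look-up in a
hash table is charged one hash evaluation and $O(1)$ comparisons.

\begin{notation}
Let $T$, $M$ and $R$ be integers with the following properties.
\begin{itemize}
\item Each of the sequences $x,\s(x),\dots,\s^T(x)$ and $y,\s(y),\dots,\s^T(y)$ contains a repetition.
\item Every circuit in $\SC(x)$ has length at most $M$.
\item For every $v\in\SC(x)$ and every simple $t\in P_v$, the sequence $t,\phi(t),\dots,\phi^R(t)$
      contains a repetition.
\end{itemize}
\end{notation}

Such integers exist by Corollary~\ref{C:sliding} and Propositions~\ref{P:summit}
and~\ref{P:transport}.

\begin{theorem}[{\cite[\S3 and Theorem~4.10]{GG2}}]\label{T:main}
Let $G$ be a Garside group of finite type, and let $x,y\in G$ be given as products of at most $k$
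simple elements or inverses of simple elements. Algorithm~3 decides whether $x$ and $y$ are
conjugate and, if they are, returns an element conjugating $x$ to $y$. Its cost is
$$
 O\Big(C\lambda k\|\Delta\|\cdot\big(k+T+|\SC(x)|\,\lambda\,(\|\Delta\|+RM)\big)\Big).
$$
\end{theorem}

\section{Cyclic sliding and its adjoint}\label{S:sliding}

\subsection*{The adjoint pair}

Let $v\in G$, $p=\inf(v)$ and $q=\sup(v)$, and define $F$ and $B$ by~(\ref{E:FB}). Both maps preserve
the order. Moreover, $F$ preserves meets and commutes with right multiplication by $\Delta$.
Factoring out $g$ on the left shows that
\begin{equation}\label{E:slide}
 F(g)=g\,\p(v^g)\qquad\mbox{whenever $\inf(v^g)=p$ and $\sup(v^g)=q$.}
\end{equation}

\begin{lemma}\label{L:adjoint}
Let $L=\{g\in G\mid \Delta^p\pre v^g\pre\Delta^q\}$. For all $g,h\in G$ the following hold.
\begin{enumerate}
\item $B(g)\pre h\iff g\pre F(h)$.
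\item $g\in L\iff g\pre F(g)\iff B(g)\pre g$.
\item $L$ contains the powers of $\Delta$ and is closed under $F$, $B$ and $\vee$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both sides of Claim~1 say that $g\pre vh\Delta^{-p}$, $g\pre v^{-1}h\Delta^q$ and $g\pre h\Delta$.
For $h=g$ these conditions read $\Delta^p\pre v^g$, $v^g\pre\Delta^q$ and $1\pre\Delta$, which gives
Claim~2. Clearly $\Delta^m\in L$. If $g,h\in L$, then monotonicity gives $F(g)\pre F(F(g))$,
$B(B(g))\pre B(g)$ and $g\vee h\pre F(g)\vee F(h)\pre F(g\vee h)$, so Claim~3 follows from Claim~2.
\end{proof}

\subsection*{Sliding circuits are super summit}

\begin{corollary}\label{C:sliding}
Cyclic sliding neither lowers the infimum nor raises the supremum. Hence every orbit of $\s$ runs
into a circuit, and $\inf$ and $\sup$ are constant on each circuit.
\end{corollary}

\begin{proof}
We have $\p(v)=F(1)\in L$, and the interval $[\Delta^p,\Delta^q]$ is finite.
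\end{proof}

\begin{proposition}\label{P:summit}
For every $x\in G$ one has $\SC(x)\subseteq\SSS(x)$. In particular, $\SC(x)$ is finite.
\end{proposition}

\begin{proof}
Let $v\in\SC(x)$. By~(\ref{E:slide}) and Corollary~\ref{C:sliding}, we have $v^{F^n(1)}=\s^n(v)$ for
all $n\ge0$, and these elements have infimum $p$. Write
$$
 F(g)=\big(g\wedge\alpha(g)\wedge\beta(g)\big)\Delta,\qquad\mbox{where}\quad
 \alpha(g)=vg\Delta^{-p-1},\quad \beta(g)=v^{-1}g\Delta^{q-1}.
$$
The lattice automorphisms $\alpha$ and $\beta$ satisfy
$\alpha\beta(g)=\beta\alpha(g)=g\Delta^{q-p-2}$, and $g\pre\alpha(g)$ holds if and only if
$\inf(v^g)>p$.

Suppose that $\inf(v^h)>p$ for some $h$. Multiplying $h$ on the right by a power of $\Delta$, we may
assume $h\pre1$. Then $h\pre\alpha^i(h)\pre\alpha^i(1)$ for all $i\ge0$. So the elements
$m_n=\bigwedge_{i=0}^n\alpha^i(1)$ decrease within the finite interval $[h,1]$, and we can fix $n$ with
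$m_n=m_{n+1}$. This forces $q\ge p+2$, since otherwise $\alpha(1)\prec1$ and the $\alpha^i(1)$
decrease strictly. Now consider
$$
 g=F^n(1)\Delta^{-n}=\bigwedge_{i+j\le n}\alpha^i\beta^j(1),
 \qquad
 \alpha(g)=\bigwedge_{i+j\le n}\alpha^{i+1}\beta^j(1)\qquad(i,j\ge0).
$$
Every term of $\alpha(g)$ lies above $g$: for $j\ge1$ because
$g\pre\alpha^i\beta^{j-1}(1)\pre\alpha^{i+1}\beta^j(1)$, and for $j=0$ because $g\pre m_n=m_{n+1}$.
Thus $v^g=\tau^{-n}(\s^n(v))$ has infimum greater than $p$, a contradiction.

So $\inf(v)$ is maximal in the conjugacy class. Since $\p(y^{-1})=\p(y)$ for all $y$, the element
$v^{-1}$ also lies on a circuit. Hence $\inf(v^{-1})$ is maximal too, that is, $\sup(v)$ is minimal.
\end{proof}

\subsection*{Transport and pullback}

From now on let $v\in\SC(x)$. By Proposition~\ref{P:summit}, $L$ is the set of all $g$ with
$v^g\in\SSS(x)$. Therefore $Q_v\subseteq P_v=L\cap P$, and (\ref{E:slide}) applies to every $g\in L$.

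\begin{proposition}\label{P:transport}
Let $w=\s(v)$, $t\in P_v$ and $s\in P_w$. Then
$$
 t^{(1)}=\p(v)^{-1}F(t)\in P_w,\qquad s_{(1)}=1\vee B(\p(v)s)\in P_v,\qquad
 s_{(1)}\pre t\iff s\pre t^{(1)}.
$$
Transport preserves the order, and neither transport nor pullback raises the supremum. In
particular, both send simple elements to simple elements.
\end{proposition}

\begin{proof}
The first formula is~(\ref{E:slide}), and $t^{(1)}\in P_w$ because $\p(v)=F(1)\pre F(t)\in L$. As
$\p(v)s\in L$, Lemma~\ref{L:adjoint} shows that $1\vee B(\p(v)s)$ lies in $P_v$, and that it is below
$t$ exactly when $\p(v)s\pre F(t)$, that is, when $s\pre t^{(1)}$. So it is the pullback. The last
assertions follow, since $F$ is monotone and $(\Delta^m)^{(1)}=\Delta^m$.
\end{proof}

Iterating, we obtain for $s,t\in P_v$ and $i,n\ge0$:
\begin{gather}
 F^i(t)=t\;\p(v^t)\,\p(\s(v^t))\cdots\p(\s^{i-1}(v^t)),\qquad t^{(i)}=F^i(1)^{-1}F^i(t),
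 \label{E:iterate}\\
 \pi^n(s)\pre t\iff s\pre\phi^n(t). \label{E:adjoint}
\end{gather}

\begin{lemma}\label{L:periodic}
$Q_v$ is the set of periodic points of $\phi$. In particular, $\phi$ permutes $Q_v$, and
$\phi^n(t)\in Q_v$ for every simple $t\in P_v$ and every $n\ge R$.
\end{lemma}

\begin{proof}
By~(\ref{E:iterate}) we have $v^{\phi(t)}=\s^N(v^t)$, so periodic points lie in $Q_v$. Conversely, let
$t\in Q_v$ and choose $m\ge1$ with $\s^{mN}(v^t)=v^t$. Then $\phi^m$ maps the finite set
$\{g\in[1,\Delta^{\sup(t)}]\mid v^g=v^t\}$ to itself. By~(\ref{E:iterate}) it acts there as
$g\mapsto ugu'$ with $u$ and $u'$ fixed. So it permutes this set, and $t$ is periodic.
\end{proof}

\subsection*{A formula for minimal conjugators}

\begin{theorem}\label{T:formula}
Let $s\in P_v$ be simple. Then $Q_v$ has a least element $c$ above $s$, and
$$
  c=\phi^n\pi^n(s)\qquad\mbox{for every $n\ge R$.}
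$$
Moreover, $\pi^{R+d}(s)=\pi^R(s)$ for some $d$ with $1\le d\le R$.
\end{theorem}

\begin{proof}
The element $\phi^n\pi^n(s)$ lies in $Q_v$ by Lemma~\ref{L:periodic}, and above $s$
by~(\ref{E:adjoint}). Any element of $Q_v$ can be written as $\phi^n(t)$. If it lies above $s$, then
$\pi^n(s)\pre t$, whence $\phi^n\pi^n(s)\pre\phi^n(t)$. This proves the formula.

Let $d\le R$ be the period of the simple element $c$ under $\phi$. Then
$\phi^{R+d}\pi^R(s)=\phi^d(c)=c$. Also $\phi^R\pi^{R+d}(s)=c$, as both sides lie in $Q_v$ and are sent
to $c$ by $\phi^d$. Since $s\pre c$, these two equalities and~(\ref{E:adjoint}) give
$\pi^{R+d}(s)\pre\pi^R(s)$ and $\pi^R(s)\pre\pi^{R+d}(s)$.
\end{proof}

\section{Correctness of the algorithm}\label{S:correctness}

\subsection{Algorithms 1 and 3}\label{SS:search}

Algorithm~1 stops by Corollary~\ref{C:sliding}. Its output satisfies
$x^{cd^{-1}}=\widetilde x\in\SC(x)$, since $d$ commutes with~$\widetilde x$.

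Assume that Algorithm~2 is correct. Then Algorithm~3 stops, because $\SC(x)$ is finite, and any
element it returns conjugates $x$ to $y$. Conversely, suppose that $x$ and $y$ are conjugate.
Multiplying a conjugator by a large central power of $\Delta$, we find $g\in P\setminus\{1\}$ with
$\widetilde x^{\,g}=\widetilde y$. Some arrow $c$ from $\widetilde x$ is a prefix of $g$, and
$\|c^{-1}g\|<\|g\|$. By induction, $g$ is the product of the arrows on a non-empty path from
$\widetilde x$ to $\widetilde y$. So the search meets an arrow ending at $\widetilde y$.

\subsection{Algorithm 2}

\begin{lemma}\label{L:rho}
Starting from an atom $a$, step~3\,(b) ends after at most $\|\Delta\|$ passes with the least element
$\rho_a$ of $P_v$ above $a$. All values taken by $s$ are simple.
\end{lemma}

\begin{proof}
The step replaces $s$ by $s\vee B(s)$ as long as $s\notin L$. By Lemma~\ref{L:adjoint}, each pass
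strictly increases~$s$, and $s\pre g\in L$ implies $s\vee B(s)\pre g\vee B(g)=g$. So $s$ stays below
every element of $L$ above $a$, and $\Delta$ is one of these.
\end{proof}

Theorem~\ref{T:formula}, applied to $\rho_a$, now shows that $Q_v$ has a least element $c_a$ above
$a$, and that $c_a$ is simple. An arrow $c$ from $v$ equals $c_a$ for every atom $a\pre c$. Hence
distinct arrows from $v$ have no atom as a common prefix, and there are at most $\lambda$ of them.

\begin{proposition}\label{P:cycle}
Let $Z$ be the cycle found in step~3\,(d) for the atom $a$. If $c_a$ is an arrow, then $c_a\in Z$. In
any case, no element of $Z$ other than $c_a$ lies above $a$.
\end{proposition}

\begin{proof}
Write $\rho=\rho_a$. If $a\pre\p(v)$, the element produced by step~3\,(c) is periodic under $\pi$, so
it equals $\pi^n(\rho)$ for some $n\ge R$; put $t=\phi^n\pi^n(\rho)=c_a$. Otherwise, choose $n\ge R$
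with $\phi^n(c_a)=c_a$ and put $t=\phi^n(\rho)$. In both cases $t\in Z$ and $t\pre c_a$.

Suppose that an element $\phi^m(t)$ of $Z$ lies above $a$. As $Z\subseteq Q_v$, we get
$t\pre c_a\pre\phi^m(t)$. The chain $t\pre\phi^m(t)\pre\phi^{2m}(t)\pre\cdots$ returns to $t$, so it
is constant, and $\phi^m(t)=c_a$.

It remains to show that $t=c_a$ when $c_a$ is an arrow and $a\not\pre\p(v)$. For this, $t\neq1$
suffices. We have $\rho\wedge F(1)=1$, because an atom $b$ below both $\rho$ and $F(1)=\p(v)\in Q_v$
would give $a\pre c_a=c_b\pre\p(v)$. Applying $F^j$ yields $F^j(\rho)\wedge F^{j+1}(1)=F^j(1)$. Since
$\rho\pre F^j(\rho)$, taking the meet with $\rho$ gives
$$
 \rho\wedge F^{j+1}(1)=\rho\wedge F^j(1)=\cdots=\rho\wedge 1=1 .
$$
Thus $\rho$ lies below $F^j(\rho)$ but not below $F^j(1)$. By~(\ref{E:iterate}), $\rho^{(j)}\ne1$ for
all $j$, and so $t\neq1$.
\end{proof}

\begin{corollary}\label{C:algorithm2}
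Algorithm~2 returns exactly the arrows from $v$.
\end{corollary}

\begin{proof}
Call the greatest $j$ with $a_j\pre c$ the index of the arrow $c$. We show by induction that round
$i$ lists the arrow of index $i$, if there is one, and nothing else. Such an arrow equals $c_{a_i}$,
so it lies in $Z$. It shares no atom with the arrows listed earlier, so it passes the test in
step~3\,(e). Conversely, an element which passes the test equals $c_{a_i}$, by
Proposition~\ref{P:cycle}. Take an arrow $c\pre c_{a_i}$, of index~$j$. The test excludes $j>i$, and
it also excludes $j<i$, as $a_j$ would then be marked. So $j=i$ and $c=c_{a_i}$.
\end{proof}

\section{Complexity of the algorithm}\label{S:complexity}

\subsection{Computing in Garside groups}

Put $K=C\lambda\|\Delta\|$. Given simple elements $s$ and $t$, cancel common atoms from their left
ends for as long as possible, and cancel the same atoms from $\Delta$. This costs $O(K)$ and leaves
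$d^{-1}s$, $d^{-1}t$ and $\partial(d)$, where $d=s\wedge t$. It decides whether $s=t$, it computes
$s^{-1}t$ if $s\pre t$, and it computes $\partial$. Its mirror image computes $\partial^{-1}$. At a
cost of $O(K)$ we therefore also obtain $\tau^{\pm1}(s)$, $s\wedge t$, $s\rwedge t$,
$s\vee t=\partial^{-1}(\partial(s)\rwedge\partial(t))$ and, when it is simple,
$st=\partial^{-1}(t^{-1}\partial(s))$.

Call a cost of $O(kK)$ a {\bf unit}. By Corollary~\ref{C:sliding}, every conjugate $u$ of $x$ or $y$
met by the algorithms lies in $[\Delta^{-k-1},\Delta^{k+1}]$. We keep each of them in left and in
right normal form. By \S\ref{SS:Garside}, each of the following takes $O(k)$ operations on simple
elements, hence one unit: multiplying $u$ on either side by a simple element or its inverse, looking
$u$ up in a hash table, and computing $\iota(u^{\pm1})$ or $\riota(u^{\pm1})$. In the same way, the
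normal forms of $x$ and $y$ are built in $O(k)$ units.

\begin{lemma}\label{L:unit}
A cyclic sliding, a pass through step~3\,(b), and the transport or the pullback of a simple element
along one step of a known circuit each cost one unit.
\end{lemma}

\begin{proof}
For sliding and transport, use $\p(u)=\iota(u)\wedge\iota(u^{-1})$. For the other two, note that
\begin{equation}\label{E:join}
 1\vee u\Delta^{-m}=
 \begin{cases}
   1 & \mbox{if } \sup(u)\le m,\\
   (\Delta^{-1}\vee u\Delta^{-m-1})\Delta=\partial(\riota(u^{-1})) & \mbox{if } \sup(u)=m+1 .
 \end{cases}
\end{equation}
The factor in step~3\,(b) is the join of two such simple elements, with $u=(v^s)^{\pm1}$. For the
pullback of a simple element $s$ from $w=\s(v)$ to $v$, Proposition~\ref{P:transport} gives
$$
 s_{(1)}=1\vee\p(v)\,s\,e\,\Delta^{-1},\qquad\mbox{where}\quad
 e=1\vee (w^s)^{-1}\Delta^{p+1}\vee w^s\Delta^{1-q}.
$$
Again $e$ is the join of two elements of the form~(\ref{E:join}). As $s_{(1)}$ is simple, the product
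$\p(v)se$ of three simple elements has supremum at most $2$, so (\ref{E:join}) with $m=1$
yields~$s_{(1)}$.
\end{proof}

\subsection{Complexity of Algorithms 1, 2 and 3}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Correctness was shown in \S\ref{SS:search} and Corollary~\ref{C:algorithm2}. We count units using
Lemma~\ref{L:unit}, detecting repetitions with hash tables.

Algorithm~1 builds the normal forms of its input and performs at most $2T$ slidings. It costs
$O(k+T)$ units.

In Algorithm~2, step~1 takes $N\le M$ slidings. For each atom, step~3\,(b) takes at most $\|\Delta\|$
passes by Lemma~\ref{L:rho}, step~3\,(c) takes at most $2RN$ pullbacks by Theorem~\ref{T:formula},
and step~3\,(d) takes at most $RN$ transports. Step~3\,(e) costs $O(C(R+\lambda))$, which is $O(R)$
units. So Algorithm~2 costs $O(\lambda(\|\Delta\|+RM))$ units.

Algorithm~3 calls Algorithm~1 twice. At each of at most $|\SC(x)|$ vertices it calls Algorithm~2 and
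performs at most $\lambda$ conjugations and look-ups. Its output is a list of $O(T+|\SC(x)|)$ simple
elements and inverses, which is assembled only once. The total is
$O\big(k+T+|\SC(x)|\,\lambda(\|\Delta\|+RM)\big)$ units, each of cost $O(C\lambda k\|\Delta\|)$.
\end{proof}

\end{document}
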